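# Constant Maximin Shares for Both Sides of a Matching Market

Claude

*Autonomous unpublished manuscript*

## Abstract

In the many-to-many matching model of Freeman, Micha and Shah, a matching is $\alpha$-DMMS if every agent on both sides receives an $\alpha$ fraction of her maximin share. Their guarantee is $1/d$ for degree $d$, and it requires identical additive valuations on each side. We prove that there is an absolute constant $\alpha>0$ such that every balanced market has a complete $\alpha$-DMMS matching, even when all agents have different subadditive valuations. For additive valuations, such a matching can be found in expected polynomial time. We also show that no constant above $1/2$ is possible, and that no positive guarantee survives if balance is dropped.

## 1 Introduction

Suppose that a mentoring program must give each student several mentors and each mentor several students. Everyone cares about whom she gets. If only the students had preferences, this would be a problem of dividing indivisible goods. A standard benchmark for that problem is the *maximin share* (MMS) [5], the value an agent can secure by proposing the division herself and taking its worst bundle. A constant fraction of it can always be guaranteed for additive valuations [17] and, as was shown very recently, for subadditive ones [10, 23].

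Freeman, Micha and Shah [11] asked for such a guarantee on both sides at once, and called it the *double maximin share guarantee* (DMMS). Their positive results concern *balanced* markets, in which agents on the same side have the same degree constraint and the two sides have the same total capacity. When each side shares one additive valuation, they obtain a $1/d$ fraction for agents of degree $d$, and they show that more than $8/9$ is impossible. They leave open whether a good approximation exists.

The usual one-sided argument begins by giving an agent a single valuable good and removing both from the instance. In a two-sided market that good is herself an agent. She is owed a share, and the other side may need every one of her slots. Solving the two sides separately and taking the union doubles the degrees, while halving the capacities first can leave some agents with nothing.

**Our contributions.** We show that fairness to both sides costs only a constant factor. Every balanced market with subadditive valuations has a complete $\alpha$-DMMS matching, where $\alpha>0$ depends on neither the degrees nor the number of agents (Theorem 2). To our knowledge, no such bound was known even for identical additive valuations. The guarantee also holds for the larger AnyPrice share, and for additive valuations we give a polynomial-time randomized algorithm (Theorem 3).

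The result is qualitative: our constant is extremely small, and we have not optimized it. We show that it cannot exceed $1/2$, even for additive valuations (Theorem 1). Since $7/9$ is attainable with one-sided preferences [14], the two-sided problem is strictly harder. We also show that arbitrarily small departures from balance can rule out every positive guarantee.

The proof has two main new ingredients. The first says that, up to a controlled error, a balanced market has only a constant number of bottlenecks. The second rounds a fractional matching while keeping all degrees exact and protecting subadditive valuations on both sides.

**Related work.** Beyond [11], two-sided fairness has been studied for recommendation platforms [20], repeated matchings [12], and many-to-one markets [15, 16]. Other work asks for fairness under two valuations of the same goods [3, 4]. None of these gives maximin guarantees to two sides with general preferences. For additive valuations, the rounding theorem of Budish et al. [6] gives both sides their proportional shares up to one match, but this can be vacuous (Example 1).

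For one-sided subadditive valuations, a sequence of improvements, including [9, 18], led to the constant guarantees of [10, 23]. That problem is the special case of ours in which one side has degree one, and we use a theorem of [10] as an ingredient. Our result for additive valuations does not need it.

Several of our techniques have precursors. Separating big from small items and grouping agents into teams follows Bansal and Sviridenko [2]. Our rounding builds on the token game of Christodoulou and Mastrakoulis [7] and Feige [9], in which agents pick edges they want. Exact degrees force one side to pick edges it will *lose*, which requires an additional argument. Our analysis of bottlenecks adapts the expander partitions of Oveis Gharan and Trevisan [19], and is in the spirit of Räcke's approximation of all cuts by a few [21].

## 2 Preliminaries

There are two sides $N^\ell$ and $N^r$, with $n^\ell$ and $n^r$ agents and positive integer degree constraints $d^\ell\le n^r$ and $d^r\le n^\ell$. The market is *balanced* if $n^\ell d^\ell=n^rd^r$. We assume balance except in Theorem 1(b), and write
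$$p=d^\ell/n^r=d^r/n^\ell .$$
Let $E=N^\ell\times N^r$ be the set of *edges*. For an agent $v$ on either side, $d_v$ is her degree constraint and $E_v$ is the set of her edges, so $p|E_v|=d_v$. We identify an edge of $E_v$ with the partner at its other end. For a vector $x$ and a set $S$, we write $x(S)=\sum_{e\in S}x_e$.

A *matching* is a set $M\subseteq E$ such that $M_v=M\cap E_v$ has size at most $d_v$ for every $v$. It is *complete* if equality always holds. A *fractional matching* is a vector $x\in[0,1]^E$ with $x(E_v)=d_v$ for every $v$. The *uniform* one has $x_e=p$ for all $e$.

Each agent has a valuation $u_v$ on sets of partners. Valuations are monotone, satisfy $u_v(\emptyset)=0$, and are *subadditive*: $u_v(S\cup T)\le u_v(S)+u_v(T)$.

**Definition 1 ($\alpha$-DMMS [11]).** The maximin share of $v$ is $\mathrm{MMS}_v=\max_M\min_w u_v(M_w)$, where $M$ ranges over matchings and $w$ over the agents on $v$'s side. A matching is $\alpha$-DMMS if $u_v(M_v)\ge\alpha\cdot\mathrm{MMS}_v$ for every agent $v$ on both sides.

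**Definition 2 (Lottery).** A *$\tau$-lottery* for $v$ is a random set $S\subseteq E_v$ that always satisfies $|S|\le d_v$ and $u_v(S)\ge\tau$, and contains each edge with probability at most $p$.

A uniformly random bundle of the matching that defines $\mathrm{MMS}_v$ is an $\mathrm{MMS}_v$-lottery. The largest feasible $\tau$ is the AnyPrice share [1] for entitlement $p$, with bundles limited to size $d_v$.

**Example 1.** Let both sides have $kd$ agents of degree $d$, where $k\ge2$. Every left agent additively values $k-1$ "stars" at $1$ each, $d$ other agents at $1/d$ each, and the rest at $0$. Her maximin and proportional shares are both $1$, so even a worthless bundle is proportional up to one match. The stars can serve at most $kd-d$ left agents. The remaining agents need many of the minor partners, far more than their fraction $1/k$ when $k$ is large. Meanwhile, the stars and the minor partners need good bundles of their own.

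We use three known results.

**Fact 1 (Hoffman [13]).** A directed graph with lower and upper bounds on its arcs has a feasible circulation if and only if, for every node set $X$, the lower bounds of the arcs entering $X$ sum to at most the upper bounds of the arcs leaving $X$. A feasible flow problem with integer data has an integer solution.

**Fact 2 (Feige [8]).** Let bidders have subadditive valuations $f_t$ and random sets of items $T_t$, with $\sum_t\Pr[a\in T_t]\le1$ for every item $a$. Then some allocation of disjoint sets has total value at least $\frac12\sum_t\mathbb E f_t(T_t)$.

**Fact 3 (Feige and Fine [10, Theorem 1.1]).** Let $k$ agents have subadditive valuations. Suppose agent $t$ has a random set that always has value at least $z_t$ and contains each item with probability at most $1/k$. Then every agent $t$ can be given value at least $z_t/3$, with no item given to more than two agents.

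## 3 Double Maximin Share Guarantee

We first identify what cannot be achieved, and then prove the constant guarantee.

### 3.1 Approximate DMMS Matchings May Not Exist

**Theorem 1.** *The following hold for additive valuations.*

*(a) Some balanced market with $d^\ell=d^r=2$ has no $\alpha$-DMMS matching for any $\alpha>1/2$.*

*(b) For all $d\ge2$ and $k\ge3$, some market with $n^\ell=kd$, $n^r=(k+1)d$ and common degree $d$ has no $\alpha$-DMMS matching for any $\alpha>0$. The same holds for some market with equal total capacities and individual degree constraints in $\{d,d+1\}$.*

*Proof.* (a) Each side is $\{0,1,2,3\}$. Every left agent has values $(2,1,1,0)$. On the right, agent $0$ has values $(0,2,1,1)$, agents $1$ and $2$ have $(0,1,1,2)$, and agent $3$ has $(1,0,1,2)$. Every maximin share is $2$, so a ratio above $1/2$ requires utility at least $2$ for everyone.

The left side has total utility at most $8$, so each left agent gets exactly $2$. Hence right agent $0$ receives a pair $S$, right agents $1$ and $2$ receive its complement, and right agent $3$ receives a subset of $S$. Right agent $0$ gets only $1$ if $S$ is $\{0,2\}$ or $\{0,3\}$. Right agent $3$ gets at most $1$ if $S$ is $\{0,1\}$ or $\{1,2\}$. Right agent $1$ gets only $1$ if $S$ is $\{1,3\}$ or $\{2,3\}$. This covers all six pairs.

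(b) Choose a set $P^r$ of $k$ right agents and a set $P^\ell$ of $k+1$ left agents. Everyone values the chosen agents on the other side at $1$ and the rest at $0$. The total capacity of each chosen set equals the size of the opposite side, so all maximin shares are positive. For the same reason, if all utilities are positive then every agent has exactly one chosen partner. The number of matches between $P^\ell$ and $P^r$ is then both $k+1$ and $k$, a contradiction.

For the last claim, raise the degree constraints of $d$ left agents outside $P^\ell$ by one. The argument is unchanged. ∎

### 3.2 Subadditive Valuations on Both Sides

**Theorem 2.** *There is an absolute constant $\alpha>0$ such that every balanced market with subadditive valuations has a complete $\alpha$-DMMS matching. More generally, if each agent $v$ has a $\tau_v$-lottery, some complete matching gives every $v$ utility at least $\alpha\tau_v$.*

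The proof occupies Sections 3.2–3.6. Each agent will be served either by one valuable match or by many minor ones. We choose the agents of the second kind, together with their bundles, so that a suitable fractional matching exists. We then round it.

Fix the constants
$$A=2^{210},\qquad \varepsilon=\frac1{100A},\qquad C=\frac{20A^2}{\varepsilon},\qquad \delta=\frac1{64q^3},$$
where $q$ is the least power of two with $q\ge14AC$. We prove the theorem with $\alpha=\delta$, which exceeds $2^{-2600}$.

Scale the valuations so that every agent has a $1$-lottery. If $\tau_v=0$, replace $u_v$ by $u_v(S)=|S|$ and use $d_v$ cyclically consecutive edges from a uniformly random starting point.

An edge is *big* for $v$ if she values it at $\delta$ or more. Agent $v$ is *rich* if she has at least $1/p$ big edges. Otherwise, her *shortfall* is
$$\mu_v=1-p\cdot(\text{number of edges that are big for }v)>0 .$$
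She is *poor* if $\mu_v\ge\varepsilon$ and *borderline* if $\mu_v<\varepsilon$.

The lottery of an agent who is not rich avoids her big edges with probability at least $\mu_v$. Conditioning on this event gives her *small lottery*, which contains each edge with probability at most $p/\mu_v$. A set of at most $1/\delta$ edges with value at least $1$ contains a big edge, so every agent with $d_v\le1/\delta$ is rich. In particular, if $d_v=1$ then all $1/p$ edges of $v$ are big, and any complete matching serves her.

Let $B_v$ consist of $\lceil1/p\rceil$ big edges if $v$ is rich and $d_v\ge2$, and of all her big edges if she is borderline. For all other agents, let $B_v=\emptyset$.

**Definition 3 (Plan).** A *plan* consists of a set $U$ of non-rich agents that includes all poor agents, sets $S_v\subseteq E_v$ for $v\in U$, and a fractional matching $x$, such that:

- for $v\in U$, no edge of $S_v$ is big for $v$, $u_v(S_v)\ge1/16$, and $x_e\ge1/q$ for all $e\in S_v$;
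- for $v\notin U$ with $B_v\ne\emptyset$, we have $x(B_v)\ge1$.

We first show how to round a plan, and then how to construct one.

### 3.3 Rounding with Exact Degrees

**Lemma 1.** *Two players alternately claim elements of a set $Q$ of even size until none remain. Let $S\subseteq Q$, and let $u$ be a subadditive valuation that values each element of $S$ at most $\delta$. Designate either player as the beneficiary. The second player can ensure that the beneficiary's elements of $S$ have value at least $u(S)/4-2\delta$.*

*Proof.* Call $T\subseteq S$ *safe* if the second player can ensure this value in the game played on $T$ alone. Here $|T|$ may be odd, and the beneficiary keeps the same position, first or second.

We claim that every $R\subseteq S$ with $u(R)\ge u(S)/2-\delta$ contains a safe set. If the second player can ensure that the beneficiary gets $u(R)/2$ in the game on $R$, then $R$ is safe. Otherwise, the first player has a strategy that holds the beneficiary below $u(R)/2$. By subadditivity, this strategy gives the non-beneficiary more than $u(R)/2$. Let $e$ be its opening move. The rest of it is a second-player strategy on $R\setminus\{e\}$, where the two players have exchanged positions. It therefore gives the beneficiary's position at least $u(R)/2-\delta$, so $R\setminus\{e\}$ is safe.

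Let $R_1\subseteq S$ be minimal with $u(R_1)\ge u(S)/2$. Then $u(R_1)\le u(S)/2+\delta$, so $R_2=S\setminus R_1$ has value at least $u(S)/2-\delta$. Choose safe sets $T_1\subseteq R_1$ and $T_2\subseteq R_2$.

If one of them has even size, the second player pairs up the other elements of $Q$. She answers moves in the safe set by its strategy, and any other move by taking its mate. If both have odd size, she pairs up $Q\setminus(T_1\cup T_2)$ and again answers each move in the same part. She can continue until her opponent takes the last element of $T_1$ or $T_2$, which must eventually happen. The game on that safe set is then finished, and she may play arbitrarily. ∎

**Lemma 2.** *Let $x$ be a fractional matching and let $k\ge1$ be a power of two. Suppose that each agent $v$ submits at most one of the following requests:*

1. *a set $B_v\subseteq E_v$ with $x(B_v)\ge1$;*
2. *a set $S_v\subseteq E_v$ whose edges each have $x_e\ge1/k$ and value at most $\delta$ to her.*

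*Then some complete matching $M$ meets $B_v$ for every request of the first kind, and satisfies $u_v(M_v)\ge u_v(S_v)/k^3-3\delta$ for every request of the second kind.*

*Proof.* Consider the constraints
$$0\le y_e\le k,\qquad y(E_v)=kd_v,\qquad y(B_v)\ge k,\qquad y_e\ge1\ \ (e\in S_v),$$
where the last two apply to the submitted requests. They form a flow problem with integer data, solved by $kx$. So they have an integer solution $y$. If $k=1$, we are done. Otherwise we halve $k$ as follows.

Every agent has an even number of *odd* edges, meaning edges with $y_e$ odd. Put a midpoint on each odd edge, and move a token along unused half-edges, starting at a midpoint. When the token reaches an agent, she chooses an unused half-edge by which it leaves. One exists by parity. At a midpoint other than the start, the token continues along the other half. The walk ends when it returns to its start, and we repeat from an unused midpoint until all odd edges are oriented.

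Let $y'_e=\lceil y_e/2\rceil$ for odd edges oriented from left to right, and $y'_e=\lfloor y_e/2\rfloor$ for all other edges. Each agent is entered as often as she is left, so $y'(E_v)=kd_v/2$. Also $0\le y'_e\le k/2$.

Each agent is the second player in the game of Lemma 1 on her odd edges: arrivals are her opponent's moves, and departures are hers.

An agent with request $B_v$ pairs up her odd edges, placing all but at most one of those in $B_v$ into pairs within $B_v$. She always leaves by the mate of the arriving edge. Exactly one edge of each pair is rounded up, so $y'(B_v)\ge(k-1)/2$. By integrality, $y'(B_v)\ge k/2$.

An agent with request $S_v$ applies Lemma 1 to the odd edges of $S_v$. She designates herself as beneficiary if she is on the left, and her opponent if she is on the right. In both cases the beneficiary's edges are rounded up. The even edges of $S_v$ also remain positive. Hence $S'_v=\{e\in S_v:y'_e\ge1\}$ satisfies
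$$u_v(S'_v)\ge\max\{u_v(S_v^{\rm even}),\ u_v(S_v^{\rm odd})/4-2\delta\}\ge u_v(S_v)/5-2\delta .$$

Thus $y'$ satisfies the constraints with $k/2$ and the sets $S'_v$. After $\log_2k$ rounds we have a complete matching. The remaining value is at least $u_v(S_v)/5^{\log_2k}-3\delta\ge u_v(S_v)/k^3-3\delta$. ∎

As an aside, every lottery set of value at least $\mathrm{MMS}_v$ contains an edge worth at least $\mathrm{MMS}_v/d_v$. So there are at least $1/p$ such edges. Lemma 2 with $k=1$ and uniform $x$ then extends the $1/d$ guarantee of [11] to arbitrary subadditive valuations. In particular, Theorem 1(a) is tight for degree two.

### 3.4 Balanced Markets Have Few Bottlenecks

In Sections 3.4 and 3.5 we assume that
$$p\le1/2\quad\text{and}\quad\max\{d^\ell,d^r\}\ge12. \tag{1}$$

Give each agent $v$ a *main node* $v^0$ and, if $B_v\neq\emptyset$, a *big node* $v^1$. Attach the edges of $B_v$ to $v^1$ and her other edges to $v^0$. This defines a simple bipartite graph with edge set $E$. We use *ends* for the two nodes of an edge and *endpoints* for its two agents.

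Every edge has weight $p$. For a node set $X$, let $\operatorname{vol}(X)$ be the sum of the weighted degrees of its nodes. Let $\partial X$ be the set of edges with exactly one end in $X$, and let $\operatorname{cut}(X)=p|\partial X|$. Let $\partial^-X$ consist of the edges of $\partial X$ whose right end is in $X$, and let $\partial^+X=\partial X\setminus\partial^-X$. We will use
$$\operatorname{cut}(X\triangle Y)\le\operatorname{cut}(X)+\operatorname{cut}(Y),\qquad \operatorname{cut}(Y)\le\operatorname{cut}(X)+\operatorname{vol}(X\triangle Y).$$
Agents with big nodes have degree at least two, so
$$\tfrac12\le\operatorname{vol}(v^1)\le\tfrac32,\qquad \operatorname{vol}(v^0)\ge\max\{\tfrac12,\tfrac{d_v}4\}. \tag{2}$$

An agent is *popular* if at least $1/8$ of her edges are attached to the partner's big node. Since $|B_v|\le3/(2p)$, **each side has at most $12/p$ popular agents**.

An edge is *plain* if both its ends are main nodes. By (2), at least $1/8$ of the edges of each unpopular agent are plain. At least $1/8$ of all edges are plain as well: the big nodes of either side carry at most $3/4$ of the edges, and those of a side with degree at least $12$ carry at most $1/8$.

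A node set $X$ is *closed* if, for all left agents $i$ and right agents $j$ with big nodes,
$$i^0\in X\Rightarrow i^1\in X,\qquad j^1\in X\Rightarrow j^0\in X .$$
Closed sets will be the possible obstructions to a plan.

**Lemma 3.** *There is a family $\mathcal F$ of at most $A$ node sets such that the following hold for every closed set $X$.*

1. *Some $Y\in\mathcal F$ satisfies $\operatorname{vol}(X\triangle Y)\le\frac A4\operatorname{cut}(X)$.*
2. *There is a set $O$ of agents with $\sum_{v\in O}d_v\le A\operatorname{cut}(X)$ such that every edge of $\partial^-X$ has an endpoint that is popular or in $O$.*

*Proof.* Let $I$ and $J$ be the sets of left and right agents whose main nodes lie in $X$. Put $a=|I|/n^\ell$ and $b=|J|/n^r$. Exchanging the sides and complementing $X$ preserves closedness, $\partial X$ and $\partial^-X$, and replaces $a+b$ by $2-a-b$. So it suffices to handle $a+b\le1$ with at most $2^{96}$ sets. We then add to $\mathcal F$ the complements of the sets for the mirrored case.

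**Step 1: discarding unpopular agents.** Let $O$ consist of $I$ and the unpopular agents of $J$. We claim that
$$\sum_{v\in O}d_v\le256\operatorname{cut}(X). \tag{3}$$
Write $m=p|E|$ and $\gamma=\operatorname{cut}(X)/m$. The sum is at most $(a+b)m\le m$, so we may assume $\gamma<1/256$.

By closedness, all edges between $I$ and $N^r\setminus J$ are cut. Thus $\gamma\ge a(1-b)\ge a^2$, and $a<1/16$. Every plain edge between $N^\ell\setminus I$ and $J$ is also cut, so $1/8\le a+(1-b)+\gamma$. This gives $1-b\ge1/32$, and hence
$$\sum_{i\in I}d_i=am\le32\operatorname{cut}(X).$$
Each unpopular $j\in J$ has at least $n^\ell/8-|I|\ge n^\ell/16$ cut edges, of total weight at least $d^r/16$. These agents contribute at most $16\operatorname{cut}(X)$, which proves (3).

The right endpoint of an edge of $\partial^-X$ lies in $J$, so part 2 follows.

Let $K$ consist of all left big nodes and all nodes of popular right agents, and let $X_1=X\cap K$. Every node of $X\setminus K$ belongs to an agent of $O$. Therefore
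$$\operatorname{vol}(X\triangle X_1)\le256\operatorname{cut}(X),\qquad\operatorname{cut}(X_1)\le257\operatorname{cut}(X). \tag{4}$$

**Step 2: finding clusters in $K$.** Call a nonempty set $Z\subseteq K$ *$\rho$-sparse* if $\operatorname{cut}(Z)\le\rho\operatorname{vol}(Z)$.

Every $\frac14$-sparse set has at least $1/(4p)$ right nodes. Indeed, each left node of $K$ has at least $1/(2p)$ neighbors. If $Z$ had fewer than $1/(4p)$ right nodes, at least half the edges of each of its left nodes would leave it. The weight inside $Z$ would then be at most $\operatorname{cut}(Z)$, giving $\operatorname{vol}(Z)\le3\operatorname{cut}(Z)$.

As $K$ has at most $24/p$ right nodes, it contains at most $96$ disjoint $\frac14$-sparse sets. Let $t\in\{0,\dots,97\}$ be largest such that $K$ contains $t$ disjoint $2^{t-99}$-sparse sets. Then $t\le96$. Put $\rho=2^{t-99}$, and choose such sets $Z_1,\dots,Z_t$, each inclusion-minimal among $\rho$-sparse sets.

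There are no $t+1$ disjoint $2\rho$-sparse sets. This has two consequences.

(i) Every $Z\subseteq K$ that is disjoint from all the $Z_s$ has $\operatorname{vol}(Z)\le\operatorname{cut}(Z)/(2\rho)$.

(ii) If some $Z_s$ is divided into two nonempty parts joined by weight $w$, then one part has volume at most $2w/\rho$.

To see (ii), note that one part $Z$ is not $2\rho$-sparse. The other part is not $\rho$-sparse, by minimality. Hence
$$2w=\operatorname{cut}(Z)+\operatorname{cut}(Z_s\setminus Z)-\operatorname{cut}(Z_s)\ge\rho\operatorname{vol}(Z).$$

**Step 3: choosing representatives.** For each $\sigma\subseteq\{1,\dots,t\}$, consider the subsets of $K$ that contain $Z_s$ for $s\in\sigma$ and avoid $Z_s$ for $s\notin\sigma$. Let $Y_\sigma$ have minimum cut among them. These at most $2^{96}$ sets do not depend on $X$.

Whenever $X_1$ divides some $Z_s$, move the part given by (ii) across the cut. The resulting set $X_2$ contains or avoids each $Z_s$, and
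$$\operatorname{vol}(X_1\triangle X_2)\le\tfrac2\rho\operatorname{cut}(X_1),\qquad\operatorname{cut}(X_2)\le(1+\tfrac2\rho)\operatorname{cut}(X_1).$$
Let $Y_\sigma$ agree with $X_2$ on all the $Z_s$. Then $\operatorname{cut}(Y_\sigma)\le\operatorname{cut}(X_2)$, so (i) gives $\operatorname{vol}(X_2\triangle Y_\sigma)\le\operatorname{cut}(X_2)/\rho$. Together with (4) and $\rho\ge2^{-99}$, this yields
$$\operatorname{vol}(X\triangle Y_\sigma)\le\Big(256+257\big(\tfrac3\rho+\tfrac2{\rho^2}\big)\Big)\operatorname{cut}(X)\le2^{208}\operatorname{cut}(X).\qquad∎$$

### 3.5 Constructing a Plan

A node set $X$ *splits* an agent if she has two nodes and exactly one lies in $X$. Let $W(X)$ be the set of borderline agents split by $X$.

The next lemma chooses $U$ and the sets $S_v$ for a given list of bottlenecks. It sends few edges through each bottleneck, and it relieves each one by placing enough borderline agents in $U$.

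**Lemma 4.** *Let $\mathcal G$ be a family of at most $A$ node sets. There is a set $U$ of non-rich agents that includes all poor agents, and there are sets $S_v\subseteq E_v$ for $v\in U$, each of value at least $1/16$ and with no edge big for $v$, such that $H=\bigcup_{v\in U}S_v$ satisfies the following.*

*(a) Every agent $w$ has at most $Cd_w$ edges in $H$.*

*(b) Every $B_w$ contains at most $C$ edges of $H$ that have a popular endpoint.*

*(c) For $Y\in\mathcal G$, we have $|H\cap\partial Y|\le C\operatorname{cut}(Y)$. If $\operatorname{cut}(Y)<1$, then $H\cap\partial Y=\emptyset$.*

*(d) For $Y\in\mathcal G$, we have $\mu(W(Y))\le16\varepsilon\,|U\cap W(Y)|+\varepsilon$.*

*Proof.* Give each edge the cost
$$c_e=\sum_{Y\in\mathcal G:\ e\in\partial Y}\frac1{\operatorname{cut}(Y)} .$$
Then $p\,c(E)\le A$, so $p\sum_vc(E_v)\le2A$.

**Poor agents.** The small lottery of a poor agent $v$ has marginals at most $p/\varepsilon$. By Markov's inequality, with probability at least $1/2$ its set has both cost at most $(4p/\varepsilon)c(E_v)$ and at most $48/\varepsilon$ popular partners. Condition on this event and delete the popular partners. The modified lottery has marginals at most $\beta=2p/\varepsilon$, and its value is always at least $1-48\delta/\varepsilon\ge1/2$.

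Define $\hat u_v(T)=\max_Su_v(T\cap S)$, where $S$ ranges over the support of the modified lottery. This valuation is subadditive.

Divide the poor agents of each side into groups of size at most $\max\{1,\lfloor1/\beta\rfloor\}$, keeping popular and unpopular agents apart. Any $k$ agents fit in at most $2\beta k+1$ groups. Apply Fact 3 to each group with the valuations $\hat u_v$. Each poor agent obtains a subset $S_v$ of a support set, with $u_v(S_v)\ge1/6$, and each group uses each partner at most twice.

The side opposite an agent $w$ has $d_w/p$ agents. It therefore forms at most $48/\varepsilon+1$ popular groups and at most $4d_w/\varepsilon+1$ unpopular groups. The total cost of the sets is at most $8A/\varepsilon$.

**Borderline agents.** We perform the following construction separately for each $Y\in\mathcal G$.

Divide $W(Y)$ greedily into $h$ *teams*, each with total shortfall in $[\varepsilon,2\varepsilon)$, leaving agents of total shortfall below $\varepsilon$ unassigned. Then
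$$\mu(W(Y))\le2\varepsilon h+\varepsilon. \tag{5}$$
A team *draws* a member $v$ with probability proportional to $\mu_v$, and then draws a set $S$ from her small lottery. For $e\in E_v$, the probability that it draws $v$ and a set containing $e$ is at most $p/\varepsilon$. Call a draw $(v,S)$ *cheap* if $c(S)$ is at most twice the team's expected cost. A draw is cheap with probability at least $1/2$.

Create $\lceil\operatorname{vol}(g)/\varepsilon\rceil$ *tickets* for each node $g$. To use an edge, an agent needs a ticket for its *far end*, the end that belongs to her partner. For a ticket set $T$, let $S[T]$ consist of the edges of $S$ whose far ends have tickets in $T$. Give each team the subadditive valuation
$$f(T)=\max_{(v,S)\text{ cheap}}\ \min\{1,u_v(S[T])\},$$
where the maximum is over draws of positive probability.

Let each team make a draw and request a uniformly random ticket at the far end of each drawn edge. Each team has expected value at least $1/2$. A given ticket of $g$ is requested in expectation at most
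$$\frac{\operatorname{vol}(g)}p\cdot\frac p\varepsilon\cdot\frac1{\lceil\operatorname{vol}(g)/\varepsilon\rceil}\le1$$
times. Fact 2 gives an allocation of tickets with total value at least $h/4$. Since $f\le1$, at least $h/8$ teams get value at least $1/8$.

For each such team, take a cheap draw $(v,S)$ that attains its value. Put $v$ in $U$ and set $S_v=S[T]$, where $T$ is the team's ticket set. By (5), this proves (d).

These sets have total cost at most $2(p/\varepsilon)\sum_vc(E_v)\le4A/\varepsilon$. They use each node $g$ as a far end at most $\lceil\operatorname{vol}(g)/\varepsilon\rceil\le2\operatorname{vol}(g)/\varepsilon$ times. An agent selected for several sets $Y$ keeps just one of her bundles.

**Combining the sets.** An agent $w$ has at most $d_w$ edges in her own set. She has at most $108d_w/\varepsilon$ edges in the sets of poor partners, and at most $2Ad_w/\varepsilon$ in those of borderline partners. This proves (a).

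An edge of $H\cap B_w$ comes from the set of the other endpoint $v$, because it is big for $w$. If $v$ is poor, then $w$ is unpopular, so the edge counts in (b) only if $v$ is popular. There are at most $2(48/\varepsilon+1)$ such edges. Borderline agents contribute at most $3A/\varepsilon$ more. This proves (b).

Finally, $c(H)\le8A/\varepsilon+4A^2/\varepsilon\le C$, which gives the first part of (c). Delete from all the sets every edge that lies in some $\partial Y$ with $Y\in\mathcal G$ and $\operatorname{cut}(Y)<1$. Each such edge costs more than $1$, so at most $C$ edges are deleted. Every set retains value at least $1/8-C\delta\ge1/16$. ∎

It remains to find the fractional matching. Direct each edge from left to right, and add *inner arcs* $i^0\to i^1$ on the left and $j^1\to j^0$ on the right. A fractional matching $x$ is a flow in which left main nodes supply $d^\ell$ and right main nodes absorb $d^r$. The inner arc of $v$ carries $x(B_v)$.

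Subtract the uniform flow. Completing $U$ and the sets $S_v$ to a plan then amounts to finding a circulation with these bounds:

- $[\mathbf 1_{e\in H}/q-p,\ 1-p]$ on each edge $e$;
- $[1-\operatorname{vol}(v^1),\ \infty)$ on the inner arc of each $v\notin U$;
- $(-\infty,\infty)$ on the inner arc of each $v\in U$.

The condition in Fact 1 is automatic if an inner arc leaves $X$, or if the inner arc of an agent in $U$ enters $X$. So a plan exists provided that every closed set $X$ that splits no agent of $U$ satisfies
$$\frac{|H\cap\partial^-X|}q\ \le\ s(X):=p|\partial^-X|+(1-p)|\partial^+X|-\sum_{v\text{ split by }X}\big(1-\operatorname{vol}(v^1)\big). \tag{6}$$

Say that $Y$ *represents* $X$ if $\operatorname{vol}(X\triangle Y)\le A\operatorname{cut}(X)$.

**Lemma 5.** *Let $U$ and $H$ be given by Lemma 4 for a family $\mathcal G$. Let $X$ be a closed set that splits no agent of $U$ and is represented by some $Y\in\mathcal G$. Then (6) holds for $X$.*

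*Proof.* The net inflow of the uniform flow into $X$ is
$$p|\partial^-X|-p|\partial^+X|+\sum_{v\text{ split by }X}\operatorname{vol}(v^1).$$
This is an integer, because all supplies and demands are integers. Hence $s(X)$ is an integer.

Write $\kappa=\operatorname{cut}(X)$. We have $1-p\ge p$, and rich agents with big nodes have $\operatorname{vol}(v^1)\ge1$. Therefore $s(X)\ge\kappa-\mu(W(X))$.

By (2), at most $2A\kappa$ agents have a node in $X\triangle Y$. They include all agents of $W(X)\setminus W(Y)$. They also include all agents of $U\cap W(Y)$, since $X$ splits none of these. By Lemma 4(d),
$$\mu(W(X))\le\mu(W(Y))+2\varepsilon A\kappa\le34\varepsilon A\kappa+\varepsilon .$$
Thus $s(X)\ge0.66\kappa-\varepsilon$. We distinguish two cases.

**Case 1: $\kappa<1/(2A)$.** Then $\operatorname{vol}(X\triangle Y)<1/2$, so $X=Y$. By Lemma 4(c), the left side of (6) is zero. The right side is an integer greater than $-1$, so (6) holds.

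**Case 2: $\kappa\ge1/(2A)$.** Then $\varepsilon\le0.02\kappa$, so $s(X)\ge\kappa/2$. Take $O$ from Lemma 3, and count the edges of $H\cap\partial^-X$ in three classes.

- At most $AC\kappa$ have an endpoint in $O$, by Lemma 4(a).
- At most $C\operatorname{cut}(Y)\le C(A+1)\kappa$ lie in $\partial Y$, by Lemma 4(c).
- Each remaining edge has a popular endpoint and an end in $X\triangle Y$. By (2) and Lemma 4(a,b), a node $g$ carries at most $4C\operatorname{vol}(g)$ such edges. So there are at most $4AC\kappa$ of them.

The total is at most $7AC\kappa\le q\kappa/2$, which proves (6). ∎

### 3.6 Completing the Proof

*Proof of Theorem 2.* Suppose first that (1) fails. Then either $p>1/2$ or every agent is rich. Let $U$ contain all non-rich agents, let each $S_v$ be any outcome of $v$'s small lottery, and let $x$ be uniform. This is a plan.

If (1) holds, apply Lemma 4 to the family $\mathcal F$ of Lemma 3. Every closed set is represented by a member of $\mathcal F$, so Lemma 5 and Fact 1 give a plan.

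Round the plan by Lemma 2 with $k=q$. In the resulting complete matching, each agent outside $U$ receives a big edge. Each agent in $U$ receives utility at least $1/(16q^3)-3\delta=\delta$. ∎

## 4 Efficient Computation for Additive Valuations

**Theorem 3.** *For additive rational valuations in a balanced market, a complete $(\alpha/2)$-DMMS matching can be computed in expected polynomial time, where $\alpha$ is the constant of Theorem 2.*

*Proof.* We implement each nonconstructive step of Section 3.

**Lotteries.** Sort $E_v$ by decreasing value. For each integer $h$ with $0\le h<1/p$, consider the following lottery. Return each of the top $h$ edges alone with probability $p$. With the remaining probability, lay out the other edges in order from $0$ as intervals of length $r=\min\{1,p/(1-ph)\}$. Choose $\xi\in[0,1)$ uniformly, and return the edges whose intervals contain one of $\xi,\xi+1,\dots,\xi+d_v-1$. This lottery has polynomial support and marginals at most $p$.

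Choose the $h$ with the best worst-case value. We claim that this value is at least $\mathrm{MMS}_v/2$. If at least $1/p$ edges are worth $\mathrm{MMS}_v/2$ or more, then $h=0$ suffices.

Otherwise, let $h$ be the number of such edges. Conditioning an $\mathrm{MMS}_v$-lottery on avoiding them gives a marginal vector with entries at most $r$, sum at most $d_v$, and value at least $\mathrm{MMS}_v$. Our sampling step maximizes expected value among all such vectors. Any two of its outcomes differ in value by at most the best remaining edge, which is worth less than $\mathrm{MMS}_v/2$. The claim follows.

**Poor agents.** We replace Fact 3 by the rounding of Shmoys and Tardos [22]. Within a group, the marginals of the modified lotteries use each partner at most once in total. Cut each agent's marginal vector into unit slots, in order of decreasing value. Compute a minimum-cost matching of slots to partners that covers all full slots.

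Its cost is at most the fractional cost. Each agent receives at most $d_v$ edges and loses at most the value of her first slot, so she retains at least $1/2-\delta$. These are all the properties used in Lemma 4.

**Borderline agents.** We replace Fact 2 by independent draws, giving each ticket to a uniformly random team that requests it. Conditional on a team's requests, it wins each one with probability at least $1/2$, by Jensen's inequality.

Score a cheap draw by the fraction of its value that is won, and any other draw by zero. The expected total score is at least $h/4$, so in expectation at least $h/7$ of the $h$ teams score $1/8$ or more. With probability at least $1/49$, at least $h/8$ teams do so. Repeat until this happens.

**Rounding.** In Lemma 1, pair consecutive elements of $S$ in order of value, and pair the remaining elements of $Q$ arbitrarily. Always taking the mate gives either player value at least $u(S)/2-\delta$. All other parts of Lemma 2 are flow computations or walks.

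**Bottlenecks.** We do not compute $\mathcal F$. Instead, when (1) holds, we discover the sets we need.

> **Algorithm 1 (Find-Plan)**
> 1. Set $\mathcal G=\emptyset$.
> 2. Construct $U$ and the sets $S_v$ from $\mathcal G$ as in Lemma 4.
> 3. Solve the circulation problem. If it is feasible, return the plan.
> 4. Otherwise, obtain a closed set $X$ that splits no agent of $U$ and violates (6).
> 5. Remove from $\mathcal G$ every $X'$ with $\operatorname{vol}(X\triangle X')\le\frac A2\operatorname{cut}(X')$. Insert $X$ and go to step 2.

Steps 3 and 4 take one maximum-flow computation. By Lemma 5, the set $X$ in step 4 satisfies
$$\operatorname{vol}(X\triangle X')>A\operatorname{cut}(X)\qquad\text{for all }X'\in\mathcal G. \tag{7}$$

For the analysis, assign each closed set a *type*, namely a member of $\mathcal F$ given by Lemma 3(1). If $X'\in\mathcal G$ has the same type as $X$, then
$$\operatorname{vol}(X\triangle X')\le\tfrac A4\big(\operatorname{cut}(X)+\operatorname{cut}(X')\big).$$
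With (7), this gives $\operatorname{cut}(X)<\operatorname{cut}(X')$, so step 5 removes $X'$. The members of $\mathcal G$ therefore always have distinct types. Hence $|\mathcal G|\le A$, as Lemma 4 requires.

Define the *level* of $X$ as $\lfloor\log_2|\partial X|\rfloor$, or $-1$ if $\partial X=\emptyset$. By (7), every removed set has more than twice the cut of the inserted set, and so has a higher level. The vector counting the members of $\mathcal G$ at levels $-1,0,1,\dots$ thus increases lexicographically in every iteration. There are at most $(\log_2|E|+3)^A$ such vectors, so the number of iterations is polylogarithmic. ∎

## 5 Discussion

In a balanced market, both sides can receive a constant fraction of their maximin shares, whatever their subadditive preferences. The main remaining question is the size of that constant. Our proof loses heavily in Lemma 3, and its value of $\alpha$ has no practical significance. For additive valuations we know of no obstacle to $1/2$, which is the exact answer for degree two.

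Theorem 3 leaves open efficient computation for subadditive valuations, where our proof uses optimal strategies in Lemma 1. Theorem 1(b) shows that individual degree constraints call for a different benchmark, and shares proportional to degree are a natural candidate. It would also be interesting to know whether a constant maximin guarantee can be combined with a multiplicative relaxation of envy-freeness on both sides.
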